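\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bnorm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\fro}[1]{\lVert #1\rVert_{\mathrm{F}}}
\newcommand{\col}[1]{\lVert #1\rVert_{1\to2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ssum}{\sum\nolimits}

\title{The Masked Sample Covariance Estimator beyond the Gaussian Case:\\
A Sharp Analysis via Schur Multipliers}
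\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The masked sample covariance estimator multiplies each entry of a $p\times p$ sample covariance matrix by a weight chosen in advance. Chen, Gittens and Tropp (2012) bounded its spectral-norm fluctuation for an arbitrary mask and an arbitrary distribution with four moments.

This paper determines the worst fluctuation over all subgaussian distributions, up to an absolute constant, for every mask and every sample size. The coordinates may depend on each other in any way. The formula involves the Schur multiplier norms of disjoint blocks of the mask. For the hardest masks with $m$ entries per column, the sample complexity has exact order $m\log(\e p/m)$. For a band of width $B$, it has exact order $B+\log^2(\e B)\log p$, in place of the earlier bound $B\log^2p$. We also prove that the formula fails when only four moments are assumed, and we sharpen the large-deviation term of Chen, Gittens and Tropp in that generality.

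\medskip\noindent
\emph{Keywords:} covariance estimation, convex order, random matrix, Schur multiplier, subgaussian vector.

\noindent
\emph{Mathematics Subject Classification.} Primary: 60B20; Secondary: 62H12, 60E15.
\end{abstract}

\section{Introduction}

Estimating a covariance matrix in the spectral norm ordinarily takes at least as many samples as there are variables. When samples are scarce, one can still estimate the entries that are expected to matter. Banding and tapering~\cite{BL08,CZZ10} are the standard examples. Levina and Vershynin~\cite{LV12} placed these methods in one framework, where the sample covariance is multiplied entrywise by a fixed \emph{mask}, and they bounded the error for Gaussian data. Chen, Gittens and Tropp~\cite{CGT12} improved the bound and extended it to all distributions with four moments.

These results are upper bounds, and they leave open which of their logarithmic factors a given mask requires. We answer this question for the class of subgaussian distributions. It turns out that two kinds of distribution account for the worst case: Gaussian white noise, and a Gaussian vector whose covariance changes at random from one sample to the next. We compute the error of each kind for every mask.

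\subsection{The Sample Covariance Matrix}

Let $x=(X_1,\dots,X_p)^*$ be a centered random vector in $\R^p$, where $p\ge3$ and ${}^*$ is the transpose. Given independent copies $x_1,\dots,x_n$, set
\[
\Sigma:=\E xx^*\qquad\text{and}\qquad\widehat\Sigma_n:=\frac1n\ssum_{t=1}^nx_tx_t^*.
\]
We call $x$ \emph{$K$-subgaussian} if
\[
\E \e^{\ip ux}\le \e^{K^2\norm u^2/2}\qquad\text{for all }u\in\R^p.
\]
A Gaussian vector has this property with $K^2=\norm\Sigma$. For a $K$-subgaussian vector, about $\eps^{-2}p$ samples ensure that $\norm{\widehat\Sigma_n-\Sigma}\le\eps K^2$ with high probability~\cite{Ver18}. Throughout, $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\subsection{The Masked Estimator}

A mask is a fixed real symmetric $p\times p$ matrix $M=(m_{ij})$. The masked estimator is the Schur (entrywise) product $M\odot\widehat\Sigma_n$. Its error splits into a deterministic bias $\norm{M\odot\Sigma-\Sigma}$ and a fluctuation
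\[
E_n(M,x):=\bigl[\E\norm{M\odot\widehat\Sigma_n-M\odot\Sigma}^2\bigr]^{1/2}.
\]
As in~\cite{LV12,CGT12}, only the fluctuation is at issue here. Our main object is its worst value,
\[
R_n(M):=\sup\{E_n(M,x):x\text{ is $1$-subgaussian}\}.
\]
By scaling, $E_n(M,x)\le K^2R_n(M)$ whenever $x$ is $K$-subgaussian. The main theorem of~\cite{CGT12} gives
\begin{equation}\label{eq:cgt-sub}
R_n(M)\lesssim\col M\sqrt{\frac{\log p}{n}}+\frac{\norm M\log p\cdot\log(np)}{n},
\end{equation}
where $\col M$ is the largest Euclidean norm of a column.

\subsection{The Performance of the Estimator for Subgaussian Data}

Theorem~\ref{thm:main} gives a two-sided formula for $R_n(M)$. In the Introduction, we describe three of its consequences.

\subsubsection{A Third Measure of the Complexity of a Mask}

The two norms in~\eqref{eq:cgt-sub} do not determine the error. We also need the \emph{Schur multiplier norm}
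\[
\gamma(M):=\max\{\norm{M\odot A}:\norm A\le1\}.
\]
It satisfies $\norm M_{\max}\le\gamma(M)\le\col M\le\norm M$, where $\norm M_{\max}$ is the largest absolute entry. An $m\times m$ block of ones has $\gamma=1$, a band of width $m$ has $\gamma\asymp\log(\e m)$, and an $m\times m$ Hadamard pattern has $\gamma\asymp\sqrt m$. Yet all three 0--1 masks have $\col M^2\asymp\norm M\asymp m$.

\subsubsection{A Bound for Every Subgaussian Distribution}

\begin{theorem}[Masked Covariance Estimation for a Subgaussian Distribution]\label{thm:simple}
For every mask $M$ and every $n\ge1$,
\begin{equation}\label{eq:simple}
R_n(M)\lesssim\frac{\col M+\gamma(M)\sqrt{\log p}}{\sqrt n}
+\frac{\norm M+\col M\sqrt{\log p}+\norm M_{\max}\log p}{n}.
\end{equation}
\end{theorem}

This bound implies~\eqref{eq:cgt-sub}. In each numerator, the largest norm now appears without a logarithm.

\subsubsection{Sample Complexity of Sparse Masks}

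\begin{corollary}[Sparse Masks]\label{cor:sparse}
Fix $1\le m\le p$. Let $M$ range over the masks with entries in $[-1,1]$ and at most $m$ nonzero entries in each column. Then
\[
\sup_MR_n(M)\asymp\sqrt m\,\min\Bigl\{1,\sqrt{\frac{\log(\e p/m)}{n}}\Bigr\}+\frac{m+\log p}{n}.
\]
A 0--1 mask attains this order.
\end{corollary}

Thus, for $\eps$ below a small absolute constant, the number of samples that is necessary and sufficient to guarantee error $\eps$ for all such masks has order
\[
\eps^{-2}\,m\log(\e p/m).
\]

\subsubsection{Example: The Banded Estimator}

\begin{corollary}[Banded Masks]\label{cor:band}
Let $M$ be the 0--1 mask with $m_{ij}=1$ exactly when $|i-j|\le b$, where $B:=2b+1\le p$. Then
\[
R_n(M)\asymp\sqrt{\frac Bn}+\log(\e B)\min\Bigl\{1,\sqrt{\frac{\log p}{n}}\Bigr\}+\frac{B+\log p}{n}.
\]
\end{corollary}

The sample complexity of banding therefore has order $\eps^{-2}[B+\log^2(\e B)\log p]$. For Gaussian data, order $\eps^{-2}(B+\log p)$ is enough~\cite{XB14}. The corollary shows that this Gaussian rate does not extend to all subgaussian data.

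\subsubsection{Comparison with Earlier Bounds}

For constant accuracy and $n\le p$, the bound of Levina and Vershynin requires $m\log^5p$ Gaussian samples, and~\eqref{eq:cgt-sub} requires $m\log^2p$ subgaussian samples. The survey~\cite{MYDRC21} lists~\cite{CGT12} as the best result for general masks, and we know of no later improvement for general subgaussian data. Other work concerns particular masks~\cite{CZZ10,XB14}, Toeplitz covariances~\cite{KR17}, or robust modifications of the estimator~\cite{MW18}.

Levina and Vershynin point out that their decoupling step relies on Gaussian rotation invariance. We get around this obstacle with a coupling of Hua, Song and Tudose~\cite{HST26}, which applies to subgaussian vectors by a theorem of van Handel~\cite{vH25}. The Gaussian estimates that we then need serve only as tools. They build on~\cite{LV12} and on the operator method of Bandeira et al.~\cite{BKNPW26}.

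\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects notation and standard tools. Section~\ref{sec:main} states the main results, derives the statements above, and reduces the subgaussian theorem to two computations, which occupy Section~\ref{sec:compute}. Section~\ref{sec:four} treats distributions with four moments. Appendix~\ref{app:rows} proves the Gaussian matrix inequality that we use.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The symbol $\norm\cdot$ denotes the Euclidean norm of a vector and the spectral norm of a matrix. We write $\fro A$ for the Frobenius norm, $\norm A_1$ for the sum of the singular values, and $\ip AB=\operatorname{tr}A^*B$. For a random scalar or matrix, $\norm Z_{L_q}:=(\E\norm Z^q)^{1/q}$. We abbreviate $D_u:=\diag(u)$ and
\[
\ell_k:=\log(\e k).
\]
The columns of $M$ are $m_1,\dots,m_p$. The matrix $M_S$ agrees with $M$ on $S\times S$ and vanishes elsewhere. The letter $\xi$, with any subscripts, denotes independent Rademacher variables.

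\subsection{Facts about Schur Multipliers}

We use the identities $A\odot uv^*=D_uAD_v$ and $u^*(A\odot B)v=\ip B{D_uAD_v}$. The second one and trace duality give
\begin{equation}\label{eq:dual}
\gamma(A)=\max_{\norm u=\norm v=1}\norm{D_uAD_v}_1.
\end{equation}
Hence $\gamma$ does not increase on passing to a submatrix, and it is unchanged by transposition or by changing the signs of rows and columns. Moreover,
\begin{equation}\label{eq:holder}
\norm{D_uAD_v}_1\le\min\bigl\{\norm u\,\fro{AD_v},\ \fro{D_uA}\norm v\bigr\},
\end{equation}
which shows that $\gamma(A)\le\col A$.

If $A$ is symmetric, there is a symmetric $B$ with
\begin{equation}\label{eq:symB}
\norm B\le1\qquad\text{and}\qquad\norm{A\odot B}\ge\gamma(A)/2.
\end{equation}
Indeed, take $u,v$ optimal in~\eqref{eq:dual}, put $w_j=\max\{|u_j|,|v_j|\}$, and let $B$ be the matrix sign of $D_wAD_w$. Then $\gamma(A)\le\norm{D_wAD_w}_1=w^*(A\odot B)w$ and $\norm w^2\le2$.

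\subsection{Facts from Probability}

For independent random matrices $Y_t$, symmetrization and the Hoffmann-J{\o}rgensen inequality~\cite[Lem.~6.3, Thm.~6.20]{LT91} state that
\begin{equation}\label{eq:symm}
\bnorm{\ssum_t(Y_t-\E Y_t)}_{L_2}\le2\bnorm{\ssum_t\xi_tY_t}_{L_2}
\lesssim\E\bnorm{\ssum_t\xi_tY_t}+\bnorm{\max_t\norm{Y_t}}_{L_2}.
\end{equation}
Both inequalities hold for every seminorm. If the $Y_t$ are deterministic, the last term is at most the one before it.

Any finite sequence of random variables, independent or not, satisfies
\begin{equation}\label{eq:max}
\bnorm{\max_i|Z_i|}_{L_2}\lesssim\max_i\norm{Z_i}_{L_{4\ell_i}}.
\end{equation}
To see this, call the right-hand side $\kappa$. Markov's inequality gives $\mathbb P\{|Z_i|>\e\kappa s\}\le i^{-4}s^{-4}$ for $s\ge1$. Sum over $i$ and integrate.

Let $g_j,h_j$ be independent standard normal vectors in $\R^n$. The usual lower bounds for binomial and normal tails give
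\begin{equation}\label{eq:lowmax}
\begin{gathered}
\E\max_{j\le k}\Bigl|\ssum_{t=1}^n\xi_{tj}\Bigr|\gtrsim\min\{n,\sqrt{n\ell_k}\},\qquad
\E\max_{j\le k}\norm{g_j}\gtrsim\sqrt n+\sqrt{\ell_k},\\
\E\max_{j\le k}|\ip{g_j}{h_j}|\gtrsim\sqrt{n\ell_k}+\ell_k.
\end{gathered}
\end{equation}

Finally, we quote the matrix moment inequalities of~\cite[Thm.~A.1]{CGT12}. For independent $d\times d$ symmetric matrices $Y_t$, independent $d\times d$ positive-semidefinite matrices $W_t$, and $q\ge1$,
\begin{align}
\E\bnorm{\ssum_t\xi_tY_t}&\lesssim\sqrt{\ell_d}\,\bnorm{\ssum_t\E Y_t^2}^{1/2}+\ell_d\,\bnorm{\max_t\norm{Y_t}}_{L_2},\label{eq:ros-sym}\\
\bnorm{\ssum_tW_t}_{L_q}&\lesssim\bnorm{\ssum_t\E W_t}+(q+\ell_d)\,\bnorm{\max_t\norm{W_t}}_{L_q}.\label{eq:ros-psd}
\end{align}

\section{Sharp Bounds for Masked Covariance Estimation}\label{sec:main}

\subsection{Parameters of the Mask and of the Distribution}

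Let $c_1\ge\dots\ge c_p$ be the numbers $\norm{m_j}$ in decreasing order, and let $a_1\ge\dots\ge a_p$ be the numbers $\norm{m_j}_\infty$ in decreasing order. Define
\[
\gamma_k:=\max\Bigl\{\min_{j\le k}\gamma(M_{S_j}):S_1,\dots,S_k\subset\{1,\dots,p\}\text{ are disjoint}\Bigr\}.
\]
Thus $\gamma_1=\gamma(M)$, and $\gamma_k=0$ for $k>p$. These sequences enter through two quantities:
\begin{align*}
\Phi_n(M)&:=\frac{\norm M}{n}+\max_{k\le p}\frac{(c_k+a_k\sqrt{\ell_k})(\sqrt n+\sqrt{\ell_k})}{n},\\
\Psi_n(M)&:=\max_{k\le p}\ \gamma_k\min\bigl\{1,\sqrt{\ell_k/n}\bigr\}.
\end{align*}

For a general distribution, we keep the parameters of~\cite{CGT12},
\[
\mu_r:=\max_j\norm{X_j}_{L_r}\qquad\text{and}\qquad\nu:=\sup_{\norm u=1}\norm{\ip ux}_{L_4}.
\]
With $X_{tj}$ denoting the $j$th entry of $x_t$, we also put
\begin{equation}\label{eq:Lambda}
\Lambda:=\norm V_{L_2},\qquad\text{where}\qquad V:=\max_j\ \max_{|I|\le\lceil\log p\rceil}\ \ssum_{t\in I}X_{tj}^2.
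\end{equation}

\subsection{Main Results}

\begin{theorem}[The Exact Order of the Subgaussian Error]\label{thm:main}
For every mask $M$ and every $n\ge1$,
\[
R_n(M)\asymp\Phi_n(M)+\Psi_n(M).
\]
The lower bound is attained by a $1$-subgaussian vector with covariance $\frac12\Id$.
\end{theorem}

One would like the same upper bound with $\nu^2$ in place of the squared subgaussian constant. That statement is false, even for bounded coordinates and arbitrarily large $n$.

\begin{proposition}[Four Moments Do Not Suffice]\label{prop:counter}
For each integer $r\ge1$, there are a dimension $p$ with $\log\log p\asymp r$, a nonzero mask $M$ with entries in $\{0,\pm1\}$, and a centered vector $x\in\{\pm1\}^p$ with $\Sigma=\Id$ and $\nu\lesssim1$, such that
\[
\gamma(M)\sqrt{\log p}\lesssim\col M
\qquad\text{and}\qquad
E_n(M,x)\ge\frac12\sqrt{\frac rn}\,\col M\quad\text{for all }n\ge100^r.
\]
In view of~\eqref{eq:simple}, $\liminf_{n\to\infty}E_n(M,x)/R_n(M)\gtrsim\sqrt{\log\log p}$.
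\end{proposition}

Under four moments alone, we can still improve the large-deviation term.

\begin{theorem}[Distributions with Four Moments]\label{thm:four}
For every mask $M$ and every centered vector $x$ with finite fourth moments,
\begin{equation}\label{eq:four}
E_n(M,x)\lesssim\sqrt{\frac{\log p}{n}}\,\col M\,\mu_4\nu+\frac{\norm M}{n}\,\Lambda.
\end{equation}
Furthermore, $\Lambda\lesssim r\,(np)^{1/(2r)}\mu_{4r}^2$ for every $r\ge1$.
\end{theorem}

\subsection{Discussion}

The term $\Phi_n$ is the error for white noise, and $\Psi_n$ is the price of dependence among the coordinates. Remark~\ref{rem:minimax} shows that no other estimator can avoid $\Psi_n$. Neither term changes when $M$ is padded with zeros, so the formula is free of the ambient dimension.

The main theorem of~\cite{CGT12} is~\eqref{eq:four}, with explicit constants, and with $\log p\cdot[\E\max_t\norm{x_t}_\infty^4]^{1/2}$ in place of $\Lambda$. Since $V\le\lceil\log p\rceil\max_t\norm{x_t}_\infty^2$, Theorem~\ref{thm:four} contains it up to the constants. In terms of $\mu_{4r}$, the earlier result has the factor $\log p\cdot(np)^{1/(2r)}$, so the logarithm disappears for each fixed $r$. By Corollary~\ref{cor:sparse}, the logarithm in the first term of~\eqref{eq:four} cannot be removed for general masks. We do not determine the exact order for each individual mask under four moments; Proposition~\ref{prop:counter} shows that it differs from the subgaussian one.

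\subsection{Specialization to Sparse and Banded Masks}

Theorem~\ref{thm:simple} follows from Theorem~\ref{thm:main} because $c_k\le\col M$, $a_k\le\norm M_{\max}\le\gamma(M)$, and $\gamma_k\le\gamma(M)$.

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Among $k$ disjoint sets, one has at most $p/k$ elements, so $\gamma_k^2\le\min\{m,p/k\}$. The function $\log(\e s)/s$ decreases for $s\ge1$, and hence $\gamma_k^2\ell_k\le m\log(\e p/m)$. This bounds $\Psi_n$. Since $\norm M\le m$, $c_k\le\sqrt m$ and $a_k\le1$,
\begin{equation}\label{eq:phi-sparse}
\Phi_n(M)\lesssim\sqrt{\frac{m+\log p}{n}}+\frac{m+\log p}{n}.
\end{equation}
The square root matters only if $n>m+\log p\ge\log(\e p/m)$. It is then absorbed because $m+\log p\le2m\log(\e p/m)$.

For the lower bound, take a power of two $h\in(m/2,m]$, and let $H$ be the symmetric Sylvester--Hadamard matrix of order $h$. Put $A=(H+\mathbf1\mathbf1^*)/2$. This is a 0--1 matrix with no zero column and with $\norm A\ge h/2$. By~\eqref{eq:dual}, $\gamma(A)\ge\norm A_1/h\ge(\sqrt h-1)/2$. Also $\gamma(A)\ge1$, so $\gamma(A)\ge\sqrt h/3$. Let $M$ have $k=\lfloor p/h\rfloor$ diagonal blocks equal to $A$. Then $\gamma_k\gtrsim\sqrt m$, $\ell_k\gtrsim\log(\e p/m)$, $\norm M\gtrsim m$, and $a_{kh}=1$ with $kh\ge p/2$.
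\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
The map $A\mapsto M\odot A$ is the integral of conjugations by diagonal unitary matrices against the Dirichlet kernel of degree $b$. That kernel has $L_1$ norm of order $\log(\e B)$, so $\gamma(M)\lesssim\log(\e B)$. Together with~\eqref{eq:phi-sparse}, this gives the upper bound.

For the lower bound, note that $c_1=\sqrt B$, $\norm M\ge b+1$ and $a_p=1$. If $S$ is an interval of length $B$, then $M_S$ contains a triangular matrix of ones of order $d=b+1$. Its singular values are $[2\sin\frac{(2j-1)\pi}{4d+2}]^{-1}\gtrsim d/j$, so~\eqref{eq:dual} yields the classical estimate $\gamma(M_S)\gtrsim\log(\e B)$; cf.~\cite{KP70}. Hence $\gamma_k\gtrsim\log(\e B)$ for $k=\lfloor p/B\rfloor$. We may replace $\ell_k$ by $\log p$ because $\log p\lesssim\ell_k+\log B$ and $\log^{3/2}(\e B)\lesssim\sqrt B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

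We first couple $x$ with a Gaussian vector. The coupling splits the error into a white-noise term and a Rademacher series, both of which are computed in Section~\ref{sec:compute}. An explicit mixture then gives the matching lower bound.

\subsubsection{A Gaussian Coupling}

\begin{proposition}[van Handel; Hua, Song and Tudose]\label{prop:coupling}
There is an absolute constant $c>0$ with the following property. Every finitely supported $1$-subgaussian vector $x$ can be coupled with a standard normal vector $g$ so that $\E[g\mid x]=cx$ and each conditional law of $g$ given $x$ has a smooth, positive, log-concave density with respect to the standard Gaussian measure.
\end{proposition}

This combines two results. Van Handel~\cite[Thm.~1.1]{vH25}, building on work of Talagrand and J.~Liu, shows that $\E f(2cx)\le\E f(g)$ for all convex $f$, with $c$ absolute. Thus $cx$ is dominated by $g/2$ in the convex order. Under this condition, Hua, Song and Tudose~\cite[Prop.~3.3]{HST26} construct the coupling.

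\subsubsection{A Comparison Theorem for Sample Covariance Matrices}

Convex domination does not apply directly, because the error is not a convex function of the samples. The conditional covariance in the coupling supplies the required correction.

\begin{theorem}[Quadratic Comparison]\label{thm:compare}
Let $F$ be a seminorm on symmetric $p\times p$ matrices, let $x$ be $1$-subgaussian, and let $g_1,\dots,g_n$ be independent standard normal vectors in $\R^p$. Then
\[
\bnorm{F\Bigl(\ssum_t(x_tx_t^*-\Sigma)\Bigr)}_{L_2}
\lesssim\bnorm{F\Bigl(\ssum_t(g_tg_t^*-\Id)\Bigr)}_{L_2}
+\sup\bnorm{F\Bigl(\ssum_t\xi_tB_t\Bigr)}_{L_2}.
\]
The supremum is over deterministic symmetric matrices $B_1,\dots,B_n$ with $\norm{B_t}\le1$.
\end{theorem}

\begin{proof}
Suppose first that $x$ has finite support, and use the coupling of Proposition~\ref{prop:coupling}. Let $B(x)$ be the conditional covariance matrix of $g$ given $x$. Each conditional law has Lebesgue density $\e^{-U}$ with $\nabla^2U\succcurlyeq\Id$. By the Brascamp--Lieb inequality~\cite{BL76}, such a law has covariance at most $\Id$. Therefore
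\[
c^2xx^*=\E[gg^*\mid x]-B(x),\qquad 0\preccurlyeq B(x)\preccurlyeq\Id.
\]
Center this identity, and sum it over independent copies $(x_t,g_t)$:
\[
c^2\ssum_t(x_tx_t^*-\Sigma)
=\E\Bigl[\ssum_t(g_tg_t^*-\Id)\Bigm|x_1,\dots,x_n\Bigr]-\ssum_t\bigl(B(x_t)-\E B(x_t)\bigr).
\]
Apply Jensen's inequality to the first sum. Symmetrize the second by~\eqref{eq:symm}, and condition on the samples.

For general $x$, take conditional expectations along an increasing sequence of finite $\sigma$-fields that generates $\sigma(x)$. These vectors are $1$-subgaussian by Jensen's inequality, and they converge to $x$ in $L_4$. The bound passes to the limit.
\end{proof}

\subsubsection{The Upper Bound}

Take $F(A)=n^{-1}\norm{M\odot A}$ in Theorem~\ref{thm:compare}. By Lemma~\ref{lem:white}, the first term has order $\Phi_n(M)$. By Lemma~\ref{lem:rad}, the second is at most a constant times $n^{-1/2}\col M+\Psi_n(M)$. Since $n^{-1/2}\col M\le\Phi_n(M)$, the upper bound follows.

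\subsubsection{The Lower Bound}

The law $N(0,\frac12\Id)$ has error of order $\Phi_n(M)$, again by Lemma~\ref{lem:white}. It remains to attain $\Psi_n(M)$.

Fix $k\le p$, and take disjoint sets $S_1,\dots,S_k$ that achieve $\gamma_k$. By~\eqref{eq:symB}, there are symmetric matrices $B_j$, supported on $S_j\times S_j$, with $\norm{B_j}\le1$ and $\norm{M\odot B_j}\ge\gamma_k/2$. Draw signs $\xi_1,\dots,\xi_k$, and then draw
\begin{equation}\label{eq:mixture}
x\sim N\Bigl(0,\ \tfrac12\Id+\tfrac12\ssum_j\xi_jB_j\Bigr).
\end{equation}
The conditional covariance lies between $0$ and $\Id$, so $x$ is $1$-subgaussian, and $\Sigma=\frac12\Id$. Let $\xi_{tj}$ be the signs used for sample $t$. Given all the signs, the mean of $M\odot(\widehat\Sigma_n-\Sigma)$ is the block-diagonal matrix $(2n)^{-1}\sum_j(\sum_t\xi_{tj})\,M\odot B_j$. Jensen's inequality and~\eqref{eq:lowmax} give
\[
E_n(M,x)\ge\frac{\gamma_k}{4n}\,\E\max_{j\le k}\Bigl|\ssum_t\xi_{tj}\Bigr|\gtrsim\gamma_k\min\bigl\{1,\sqrt{\ell_k/n}\bigr\}.
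\]
Maximizing over $k$ completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}[Other Estimators]\label{rem:minimax}
Let $P_0$ be the law~\eqref{eq:mixture}. Let $P_j$ be the law obtained by giving $\xi_j$ the mean $\theta=\min\{1,\sqrt{\log(k+1)/n}\}$. This change moves $M\odot\Sigma$ by at least $\theta\gamma_k/4$. Even when the signs are observed, the $\chi^2$ divergence of $k^{-1}\sum_jP_j^{\otimes n}$ from $P_0^{\otimes n}$ is $((1+\theta^2)^n-1)/k\le1$, so the total variation distance is at most $1/2$. Under one of these laws, any given estimator of $M\odot\Sigma$ therefore errs by at least $\theta\gamma_k/8$ with probability at least $1/4$.
\end{remark}

\section{Computing the Rademacher Term and the White-Noise Term}\label{sec:compute}

\subsection{A Masked Rademacher Series}

The matrix Khintchine inequality would give the next lemma with $\gamma(M)\sqrt{\log p/n}$ on the right, which is enough for Theorem~\ref{thm:simple}. The sharp form needs another idea. We compare the leading eigenvector with its average profile. If the eigenvector often concentrates on a set where that profile is small, then independent copies of it occupy nearly disjoint sets, and these sets bear witness to $\gamma_k$.

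\begin{lemma}[Masked Rademacher Series]\label{lem:rad}
Let $B_1,\dots,B_n$ be symmetric matrices with $\norm{B_t}\le1$. Then
\[
\frac1n\bnorm{M\odot\ssum_t\xi_tB_t}_{L_2}\lesssim\frac{\col M}{\sqrt n}+\Psi_n(M).
\]
\end{lemma}

\begin{proof}
Scale so that $\col M=1$, which forces $\gamma(M)\le1$. Put $Y=n^{-1/2}\sum_t\xi_tB_t$. By~\eqref{eq:symm}, it suffices to prove that
\begin{equation}\label{eq:rad-goal}
\E\norm{M\odot Y}\lesssim1+\max_k\gamma_k\min\{\sqrt n,\sqrt{\ell_k}\}.
\end{equation}

\emph{Step 1: Spectral truncation.} Mixed moments of the signs are nonnegative. Expanding the power therefore gives $\norm{\E Y^{2q}}\le\E(n^{-1/2}\sum_t\xi_t)^{2q}\le(2q-1)!!$, and so $\norm{\E\e^{Y^2/4}}\le\sqrt2$. Let $Y_\theta$ be the spectral part of $Y$ that belongs to eigenvalues of magnitude greater than $\theta$. Since $s^2\le8\e^{-\theta^2/8}\e^{s^2/4}$ for $|s|>\theta$,
\begin{equation}\label{eq:trunc}
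\norm{\E Y_\theta^2}\le12\,\e^{-\theta^2/8}\qquad\text{and}\qquad\norm{Y-Y_\theta}\le\min\{\theta,\sqrt n\}.
\end{equation}

\emph{Step 2: Levels of the eigenvector.} Choose a unit vector $u$, depending on the signs, with $|u^*(M\odot Y)u|=\norm{M\odot Y}$. Put $Q=(m_{ij}^2)$ and $\pi^0=(\E u(j)^2)_j$, and define the deterministic weights $\pi=\sum_{h\ge0}2^{-h}Q^h\pi^0$. The column sums of $Q$ are at most one. With inequalities read entrywise,
\[
\pi^0\le\pi,\qquad Q\pi\le2\pi,\qquad\ssum_j\pi_j\le2.
\]
Set $K_s=2^{4^s}$. Let $J_0=\{1,\dots,p\}$ and, for $s\ge1$, let $J_s=\{j:u(j)^2>K_s\pi_j\}$. These random sets decrease and are eventually empty, and
\[
\pi(J_s):=\ssum_{j\in J_s}\pi_j\le1/K_s\qquad\text{for }s\ge1.
\]
Let $u_s$ and $u_{>s}$ be the restrictions of $u$ to $J_s\setminus J_{s+1}$ and to $J_{s+1}$. Then $u_s(j)^2\le K_{s+1}\pi_j$. Since $M\odot Y$ is symmetric,
\[
u^*(M\odot Y)u=\ssum_{s\ge0}\ip Y{A_s},\qquad A_s:=D_{u_s}MD_{u_s+2u_{>s}}.
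\]
Choose $\theta_s^2=16\log K_{s+1}$. As $\fro{MD_v}\le\norm v$ for every $v$, we have
\begin{equation}\label{eq:level}
|\ip Y{A_s}|\le\min\{\theta_s,\sqrt n\}\norm{A_s}_1+2\fro{D_{u_s}Y_{\theta_s}}.
\end{equation}
By~\eqref{eq:trunc},
\[
\E\fro{D_{u_s}Y_{\theta_s}}^2\le K_{s+1}\ssum_j\pi_j(\E Y_{\theta_s}^2)_{jj}\le24/K_{s+1}.
\]
The expectations of the last terms in~\eqref{eq:level} thus have a bounded sum.

\emph{Step 3: Distant levels.} Put $w_s=u_s+u_{s+1}$. Then
\[
\norm{A_s}_1\le2\norm{D_{w_s}MD_{w_s}}_1+2\norm{D_{u_s}MD_{u_{>s+1}}}_1.
\]
Only the columns in $J_{s+2}$ enter the second term, so~\eqref{eq:holder} gives
\[
\norm{D_{u_s}MD_{u_{>s+1}}}_1^2\le\sum_{j\in J_{s+2}}\sum_iu_s(i)^2m_{ij}^2
\le K_{s+1}\sum_{j\in J_{s+2}}(Q\pi)_j\le\frac{2K_{s+1}}{K_{s+2}}=\frac{2}{K_{s+1}^3}.
\]
The square roots of these bounds remain summable after multiplication by $\theta_s$. Also $\norm{D_{w_0}MD_{w_0}}_1\le1$. We have reached
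\begin{equation}\label{eq:near}
\E\norm{M\odot Y}\lesssim1+\ssum_{s\ge1}\min\{\theta_s,\sqrt n\}\,\E\norm{D_{w_s}MD_{w_s}}_1.
\end{equation}

\emph{Step 4: Disjoint sets from independent copies.} Fix $s\ge1$, and put $k=K_{s-1}$, so that $K_s=k^4$ and $\theta_s=16\sqrt{\log k}$. Take $k^2$ independent copies $(w^{(i)},J^{(i)})$ of $(w_s,J_s)$. The sets
\[
S_i:=J^{(i)}\setminus\bigcup\nolimits_{i'\ne i}J^{(i')}
\]
are disjoint, so fewer than $k$ of them satisfy $\gamma(M_{S_i})>\gamma_k$. By exchangeability,
\[
\mathbb P\{\gamma(M_{S_1})>\gamma_k\}\le1/k.
\]
Write $w=w^{(1)}$, and let $w'$ be its restriction to $S_1$. Since $w$ is independent of the other sets $J^{(i)}$ and $\E w(j)^2\le\pi_j$,
\[
\E\norm{w-w'}^2\le\ssum_{i\ne1}\E\pi(J^{(i)})\le k^2\cdot k^{-4}.
\]
Formula~\eqref{eq:dual} and the bound $\gamma(M)\le1$ give $\norm{D_wMD_w}_1\le\gamma(M_{S_1})\norm w^2+2\norm{w-w'}$. Hence
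\[
\E\norm{D_{w_s}MD_{w_s}}_1\le\gamma_k\E\norm{w_s}^2+3/k.
\]
Insert this estimate in~\eqref{eq:near}. Because $\sum_s\norm{w_s}^2\le2$ and $\sum_s\theta_s/K_{s-1}\lesssim1$, we obtain~\eqref{eq:rad-goal}.
\end{proof}

\subsection{The Error for White Noise}

\begin{lemma}[White Noise]\label{lem:white}
If $g$ is a standard normal vector in $\R^p$, then $E_n(M,g)\asymp\Phi_n(M)$.
\end{lemma}

\begin{proof}
\emph{Decoupling.} Let $G,H$ be independent $p\times n$ standard normal matrices with rows $g_i,h_i\in\R^n$, and put $W=M\odot GH^*$. We use the rotation from~\cite{LV12}. The matrices $G_\pm=(G\pm H)/\sqrt2$ are independent and standard normal, and $G_+G_+^*-G_-G_-^*=GH^*+HG^*$. Jensen's inequality and the triangle inequality give
\[
nE_n(M,g)\le\norm{W+W^*}_{L_2}\le2nE_n(M,g).
\]
For a fixed set $S$, averaging the $S\times S^c$ block of $W+W^*$ over $(h_i)_{i\in S}$ leaves the same block of $W$. Averaging the latter over all $S$ gives one quarter of the off-diagonal part of $W$. The diagonal of $W$ is half that of $W+W^*$. Therefore $nE_n(M,g)\asymp\norm W_{L_2}$.

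\emph{Upper bound.} Number the coordinates by choosing, alternately, a remaining index with the largest $\norm{m_i}$ and one with the largest $\norm{m_i}_\infty$. Then $\norm{m_i}\le c_{\lceil i/2\rceil}$ and $\norm{m_i}_\infty\le a_{\lceil i/2\rceil}$.

Given $H$, the matrix $W$ has independent rows $D_{m_i}Hg_i$. Moreover, $\sum_iD_{m_i}HH^*D_{m_i}=M^2\odot HH^*=YY^*$, where $Y$ has rows $m_j\otimes h_j$. Proposition~\ref{prop:rows}, applied conditionally, gives
\[
\norm W_{L_2}\lesssim\norm Y_{L_2}+\bnorm{\max_iZ_i}_{L_2},\qquad Z_i:=\fro{D_{m_i}H}+\sqrt{\ell_i}\,\norm{D_{m_i}H}.
\]
The same proposition applies to $Y$, with $C_j=m_j\otimes\Id_n$, and yields
\[
\norm Y_{L_2}\lesssim\norm M+\max_j\norm{m_j}(\sqrt n+\sqrt{\ell_j})\lesssim n\Phi_n(M).
\]
We have $\E\fro{D_{m_i}H}\le\sqrt n\norm{m_i}$, and Chevet's inequality~\cite{LT91} gives $\E\norm{D_{m_i}H}\lesssim\norm{m_i}+\sqrt n\norm{m_i}_\infty$. As a function of $H$, the variable $Z_i$ is Lipschitz with constant $2\sqrt{\ell_i}\norm{m_i}_\infty$. By Gaussian concentration,
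\[
\norm{Z_i}_{L_{4\ell_i}}\lesssim(\norm{m_i}+\norm{m_i}_\infty\sqrt{\ell_i})(\sqrt n+\sqrt{\ell_i})\lesssim n\Phi_n(M).
\]
Now apply~\eqref{eq:max}.

\emph{Lower bound.} Let $y,z$ be the first columns of $G,H$. Two applications of Jensen's inequality give
\[
\E\norm W\ge\E\norm{D_yMD_z}=\E\norm{D_{|y|}MD_{|z|}}\ge\tfrac2\pi\norm M.
\]
Given $G$, the expected norm of row $i$ is at least $\sqrt{2/\pi}\,\norm{m_i}\norm{g_i}$. By~\eqref{eq:lowmax},
\begin{equation}\label{eq:rowlow}
\E\norm W\gtrsim c_k(\sqrt n+\sqrt{\ell_k})\qquad\text{for each }k.
\end{equation}
Finally, select an entry of $M$ of magnitude at least $a_k$ in each of $k$ rows. If one column holds at least $\sqrt k$ of them, then $c_1\ge k^{1/4}a_k\gtrsim\ell_ka_k$, and we use~\eqref{eq:rowlow} for $c_1$. Otherwise, at least $\sqrt k$ of them lie in distinct rows and columns. The corresponding entries of $W$ are independent, and we use~\eqref{eq:lowmax}. In both cases, $\E\norm W\gtrsim a_k(\sqrt{n\ell_k}+\ell_k)$.
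\end{proof}

\section{Distributions with Four Moments}\label{sec:four}

\subsection{Proof of Theorem~\ref{thm:four}}

We truncate in the manner of Fuk and Nagaev; see~\cite{JMSW24} for matrix versions of their method. Here the truncation acts on each coordinate. This may increase $\nu$, so we express all variances through the original vector.

\emph{The truncation level.} Assume $\Lambda>0$. Put $k=\lceil\log p\rceil$ and $\tau^2=2\Lambda/k$. The count $N_j=\#\{t:|X_{tj}|>\tau\}$ is binomial, and $\mathbb P\{N_j\ge k\}\le\mathbb P\{V>2\Lambda\}\le1/4$. A binomial variable is at least the integer part of its mean with probability at least $1/2$. Hence $\E N_j\le k$ and $\E\e^{N_j}\le\e^{2k}$, so a union bound gives $\norm{\max_jN_j}_{L_2}\lesssim k$. Now
\[
U:=\max_j\ssum_tX_{tj}^2\mathbf1\{|X_{tj}|>\tau\}\le\bigl(1+k^{-1}\max_jN_j\bigr)V,
\]
and the Cauchy--Schwarz inequality yields $\E U\lesssim\Lambda$.

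\emph{The variance.} Put $D=D_x$, and let $P$ project onto the coordinates where $|X_j|>\tau$. Write $D''=PD$, $D'=D-D''$ and $\bar D=D'+\tau P$. For a unit vector $u$, the variance calculation of~\cite[Lem.~4.1]{CGT12} reads
\[
n\E\norm{DMDu}^2=n\ssum_j\E X_j^2\ip x{m_j\odot u}^2\le n\mu_4^2\nu^2\col M^2=:\sigma^2.
\]
We have $\bar D^2\preccurlyeq D^2$, $\norm{\bar D}\le\tau$ and $n\E\norm{D''u}^2\le\E U$. The triangle inequality gives
\[
\bigl(n\E\norm{\bar DMD'u}^2\bigr)^{1/2}\le\sigma+\tau\norm M\sqrt{\E U}=:\bar\sigma.
\]
Since $\bar D^2=D'^2+\tau^2P$, it follows that
\begin{equation}\label{eq:variances}
n\norm{\E(D'MD')^2}\le\bar\sigma^2\qquad\text{and}\qquad n\norm{\E D'MPMD'}\le\bar\sigma^2/\tau^2.
\end{equation}

\emph{The three sums.} By~\eqref{eq:symm} and the bound $\norm{D_tMD_t}\le\norm MV$,
\[
nE_n(M,x)\lesssim\E\bnorm{\ssum_t\xi_tD_tMD_t}+\norm M\Lambda.
\]
Expand $D_t=D_t'+D_t''$. By~\eqref{eq:ros-sym} and~\eqref{eq:variances},
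\[
\E\bnorm{\ssum_t\xi_tD_t'MD_t'}\lesssim\sqrt k\,\bar\sigma+k\tau^2\norm M.
\]
For the other sums, use $\norm{\sum_tA_tB_t}^2\le\norm{\sum_tA_tA_t^*}\norm{\sum_tB_t^*B_t}$. This gives $\norm{\sum_t\xi_tD_t''MD_t''}\le\norm MU$. Together with $D_t''=D_t''P_t$, \eqref{eq:ros-psd} and~\eqref{eq:variances}, it also gives
\[
\E\bnorm{\ssum_t\xi_tD_t''MD_t'}\le\Bigl(\E U\cdot\E\bnorm{\ssum_tD_t'MP_tMD_t'}\Bigr)^{1/2}
\lesssim\sqrt\Lambda\,\bigl(\bar\sigma/\tau+\sqrt k\,\tau\norm M\bigr).
\]
The remaining sum is the transpose of this one. As $k\tau^2=2\Lambda$, each contribution is at most a constant times $\sqrt k\,\sigma+\norm M\Lambda$. This proves~\eqref{eq:four}.

\emph{The moment bound.} Scale so that $\mu_{4r}=1$. Put $q=2r$, $\theta=n^{1/q}$ and $Z_j=\sum_tX_{tj}^2\mathbf1\{X_{tj}^2>\theta\}$. Then $\E Z_j\le n\theta^{1-q}=\theta$, and the scalar case of~\eqref{eq:ros-psd} gives $\norm{Z_j}_{L_q}\lesssim q\theta$. Since $V\le k\theta+\max_jZ_j$ and $\log p\le qp^{1/q}$, we conclude that $\Lambda\le\norm V_{L_q}\lesssim q(np)^{1/q}$.\qed

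\subsection{Proof of Proposition~\ref{prop:counter}}

The large error will come from random matrices that act on different tensor factors, a device taken from~\cite[Sec.~8]{BBvH23}. We twist the factors by signs that keep the fourth moment bounded, and we let the mask undo the twist.

\emph{The construction.} Put $L=100^r$ and $N=L^3$. Index the coordinates by words $i=(i_{lk})_{l\le L,\,k\le r}$ over the alphabet $\{0,\dots,N\}$. Then $p=(N+1)^{rL}$ and $\log p\asymp r^2L$. The positions with first index $l$ form \emph{group} $l$, and $i_{-l}$ is the word $i$ with that group deleted. For each group, fix a $\pm1$-valued function $d_l$ on words, to be chosen later.

Set $m_{ij}=d_l(i)d_l(j)$ if $i$ and $j$ differ at exactly one position, that position lies in group $l$, and one of the two letters there is $0$. All other entries vanish. Then $\col M^2=rLN$. The mask is a sum of $rL$ matrices with at most one nonzero entry per column, together with their transposes. Hence $\gamma(M)\le2rL$, and $\gamma(M)\sqrt{\log p}\lesssim r^2L^{3/2}\lesssim\col M$.

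To sample $x$, choose a group $l$ uniformly at random, and put
\[
x(i)=d_l(i)\,\zeta(i_{-l})\prod_{k\le r}\psi_k(i_{lk}),
\]
where all the values of $\zeta,\psi_1,\dots,\psi_r$ are independent uniform signs. This vector is centered, and $\Sigma=\Id$.

\emph{The error.} Note that $M\odot\Sigma=0$. Condition on the groups $l_t$ and the functions $\psi_{tk}$ used for the $n$ samples. The conditional mean of $nM\odot\widehat\Sigma_n$ is a sum of $rL$ operators, each acting on its own factor of $(\R^{N+1})^{\otimes rL}$. The operator at position $(l,k)$ is $e_0z_{lk}^*+z_{lk}e_0^*$, where $z_{lk}(0)=0$ and
\[
z_{lk}(\alpha)=\ssum_t\mathbf1\{l_t=l\}\,\psi_{tk}(0)\psi_{tk}(\alpha)\qquad(1\le\alpha\le N).
\]
The largest eigenvalue of the sum is $\sum_{l,k}\norm{z_{lk}}$. For $n\ge L$, each $z_{lk}(\alpha)$ has second moment $n/L$ and fourth moment at most $4(n/L)^2$. H\"older's inequality gives $\E|z_{lk}(\alpha)|\ge\frac12\sqrt{n/L}$. By Jensen's inequality,
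\[
E_n(M,x)\ge\frac{rL}{2n}\sqrt{\frac{Nn}{L}}=\frac12\sqrt{\frac rn}\,\col M.
\]

\emph{The fourth moment.} Fix a unit vector $u$, condition on the group $l$, and put $w=d_l\odot u$. Averaging over $\zeta$ gives $\E_\zeta\ip ux^4\le3(1+\sum_SQ_S)^2$. Here $S$ runs over the nonempty subsets of $\{1,\dots,r\}$, and
\[
Q_S=\sum_{\alpha,\beta}\rho(\alpha,\beta)\prod_{k\in S}\psi_k(\alpha_k)\psi_k(\beta_k),\qquad
\rho(\alpha,\beta)=\sum_yw(\alpha,y)\,w(\beta,y).
\]
The strings $\alpha,\beta$ fill the positions $\{l\}\times S$ and differ at each of them, while $y$ fills the other positions. The variables $Q_S$ are centered and mutually orthogonal. Each product of signs in $Q_S$ arises from $2^{|S|}$ pairs $(\alpha,\beta)$, so $\E Q_S^2\le2^{|S|}\sum_{\alpha,\beta}\rho(\alpha,\beta)^2$.

Fix $S$. Call a group $l$ \emph{active} for a pair of words $\omega=(i,j)$ if $i$ and $j$ differ at every position of $\{l\}\times S$. In that case, let $\omega^l=(i^l,j^l)$ result from exchanging their letters at those positions. These exchanges commute and preserve the set of active groups. On functions of pairs, define the contraction
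\[
(T_l\phi)(\omega)=\eps_l(\omega)\,\phi(\omega^l),\qquad\eps_l(\omega)=d_l(i)d_l(j)d_l(i^l)d_l(j^l),
\]
with $(T_l\phi)(\omega)=0$ when $l$ is inactive. Expanding the square shows that $\sum_{\alpha,\beta}\rho(\alpha,\beta)^2=\ip{u\otimes u}{T_l(u\otimes u)}$. Write $T^S=\sum_lT_l$. Averaging over $l$, we obtain
\begin{equation}\label{eq:nu4}
\nu^4\le3+3\cdot3^rL^{-1}\max_S\norm{T^S}.
\end{equation}

\emph{The choice of signs.} For distinct groups $l,l'$ that are active for $\omega$, put
\[
s^\omega_{ll'}=\eps_l(\omega)\,\eps_{l'}(\omega)\,\eps_l(\omega^{l'})\,\eps_{l'}(\omega^l),
\]
and set $s^\omega_{ll}=1$. Replacing $\omega$ by $\omega^{ll'}$ multiplies $(T_l\phi)(\omega)(T_{l'}\phi)(\omega)$ by $s^\omega_{ll'}$. Making this substitution for each pair $l\ne l'$ gives
\begin{equation}\label{eq:square}
\norm{T^S\phi}^2=\sum_\omega\sum_{l,l'\text{ active}}s^\omega_{ll'}(T_l\phi)(\omega)(T_{l'}\phi)(\omega)
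\le L\max_\omega\norm{s^\omega}\cdot\norm\phi^2.
\end{equation}
Choose all the values $d_l(i)$ independently and uniformly. If $\omega$ has at most four active groups, then $\norm{s^\omega}\le4$. Otherwise, the words obtained from $i$ and from $j$ by exchanging sets of at most two active groups are all distinct. For $l>l'$, the sign $d_l(i^{ll'})$ then occurs once in $s^\omega_{ll'}$ and in no other entry below the diagonal. Those entries are therefore independent uniform signs. The standard bound for such a matrix~\cite[Cor.~4.4.8]{Ver18} is
\[
\mathbb P\{\norm{s^\omega}>C(\sqrt L+t)\}\le4\e^{-t^2}.
\]
There are at most $2^rp^2$ choices of $(S,\omega)$, so some choice of signs makes $\norm{s^\omega}\lesssim\sqrt{\log p}$ for all of them. By~\eqref{eq:nu4} and~\eqref{eq:square},
\[
\nu^4\lesssim1+3^rL^{-1/2}(\log p)^{1/4}\lesssim1+\sqrt r\,\bigl(3/\sqrt{10}\bigr)^r\lesssim1.
\]
This completes the proof.\qed

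\appendix
\section{Gaussian Matrices with Independent Rows}\label{app:rows}

\begin{proposition}[Independent Gaussian Rows]\label{prop:rows}
Let $Y$ be the matrix with rows $C_1g_1,\dots,C_dg_d$, where the $C_i$ are deterministic matrices and the $g_i$ are independent standard normal vectors. Then
\[
\norm Y_{L_2}\lesssim\bnorm{\ssum_iC_iC_i^*}^{1/2}+\max_i\bigl(\fro{C_i}+\sqrt{\ell_i}\,\norm{C_i}\bigr).
\]
\end{proposition}

\subsection{Background}

For independent entries, this is a theorem of Lata{\l}a, van Handel and Youssef~\cite{LvHY18}. With the logarithm of the dimension in place of $\ell_i$, it follows from the strengthened Khintchine inequality of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW26}. Part~I below is their argument with creation and annihilation operators. Part~II removes the dimension.

\subsection{Proof of the Inequality, Part I}

Put $\sigma^2=\max\{\norm{\sum_iC_iC_i^*},\max_i\fro{C_i}^2\}$ and $v=\max_i\norm{C_i}$. We claim that, for each fixed unit vector $z$ and each integer $q\ge1$,
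\begin{equation}\label{eq:moment}
\bigl[\E z^*(YY^*)^qz\bigr]^{1/(2q)}\le2\sqrt{\sigma^2+qv^2}.
\end{equation}
Write $Y=\sum_\alpha g_\alpha A_\alpha$, where $\alpha=(i,k)$ and $A_{ik}=e_i(C_ie_k)^*$. Both $\sum_\alpha A_\alpha^*A_\alpha$ and $\sum_\alpha A_\alpha A_\alpha^*$ have norm at most $\sigma^2$. For any conforming vectors $y_\alpha$, the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_{\alpha,\beta}\ip{A_\alpha y_\beta}{A_\beta y_\alpha}&=\sum_{i,k,k'}(C_i^*y_{ik'})_k\,(C_i^*y_{ik})_{k'}\le v^2\sum_\alpha\norm{y_\alpha}^2,\\
\sum_{\alpha,\beta}\ip{A_\alpha^*y_\beta}{A_\beta^*y_\alpha}&=\sum_{i,j}\ip{C_iw_{ij}}{C_jw_{ji}}\le v^2\sum_\alpha\norm{y_\alpha}^2,
\end{align*}
where $w_{ij}=(y_{ik}(j))_k$.

Consider vector-valued polynomials in the $g_\alpha$, with the $L_2$ inner product. The adjoint of the derivative $\partial_\alpha$ is $\partial_\alpha^\dagger=g_\alpha-\partial_\alpha$, and $\partial_\alpha\partial_\beta^\dagger=\delta_{\alpha\beta}+\partial_\beta^\dagger\partial_\alpha$. If $f$ has degree at most $q$, its Hermite expansion shows that $\sum_\alpha\norm{\partial_\alpha f}_{L_2}^2\le q\norm f_{L_2}^2$. Hence
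\[
\bnorm{\ssum_\alpha A_\alpha\partial_\alpha^\dagger f}_{L_2}^2
=\sum_\alpha\norm{A_\alpha f}_{L_2}^2+\sum_{\alpha,\beta}\E\ip{A_\alpha\partial_\beta f}{A_\beta\partial_\alpha f}
\le(\sigma^2+qv^2)\norm f_{L_2}^2.
\]
The same bound holds with $A_\alpha^*$ in place of $A_\alpha$. By duality, it also holds for $\sum_\alpha A_\alpha\partial_\alpha$ and $\sum_\alpha A_\alpha^*\partial_\alpha$, since these operators lower the degree. As $g_\alpha=\partial_\alpha+\partial_\alpha^\dagger$, multiplication by $Y$ or by $Y^*$ has norm at most $2\sqrt{\sigma^2+qv^2}$ on polynomials of degree at most $q$. Multiply the constant $z$ alternately by $Y^*$ and $Y$, with $q$ factors in all, to obtain~\eqref{eq:moment}.

\subsection{Proof of the Inequality, Part II}

Let $Y_i$ consist of rows $i,\dots,d$ of $Y$. Let $b_i$ be the entry in row $i$ of a leading unit left singular vector of $Y_i$. Testing $Y_{i+1}$ on the matching right singular vector gives
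\[
\norm{Y_{i+1}}^2\ge(1-b_i^2)\norm{Y_i}^2.
\]
Since $b_d^2=1$, there is a first index $i$ with $b_i^2\ge(i+1)^{-2}$. For that index, $\norm{Y_i}^2\ge\frac12\norm Y^2$, because $\prod_{j\ge1}(1-(j+1)^{-2})=\frac12$.

For every $i$, put $q_i=\lceil2\ell_i\rceil$ and $Z_i=[e_i^*(Y_iY_i^*)^{q_i}e_i]^{1/(2q_i)}$. At the index just found, $Z_i^2\ge(i+1)^{-2/q_i}\norm{Y_i}^2\ge\e^{-1}\norm{Y_i}^2$. Therefore
\[
\norm Y\le\sqrt{2\e}\,\max_iZ_i.
\]
Apply~\eqref{eq:moment} to each $Y_i$ to get
\[
\norm{Z_i}_{L_{4\ell_i}}\lesssim\sigma+\sqrt{\ell_i}\max_{j\ge i}\norm{C_j}\le\sigma+\max_j\sqrt{\ell_j}\,\norm{C_j}.
\]
Inequality~\eqref{eq:max} completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BBvH23} A.~S. Bandeira, M.~T. Boedihardjo and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023), 419--487.

\bibitem{BKNPW26} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982, 2026.

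\bibitem{BL08} P.~J. Bickel and E.~Levina. Regularized estimation of large covariance matrices. \emph{Ann. Statist.} 36 (2008), 199--227.

\bibitem{BL76} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{CZZ10} T.~T. Cai, C.-H. Zhang and H.~H. Zhou. Optimal rates of convergence for covariance matrix estimation. \emph{Ann. Statist.} 38 (2010), 2118--2144.

\bibitem{CGT12} R.~Y. Chen, A.~Gittens and J.~A. Tropp. The masked sample covariance estimator: an analysis via matrix concentration inequalities. arXiv:1109.1637; \emph{Inf. Inference} 1 (2012), 2--20.

\bibitem{HST26} D.~M. Hua, A.~Song and S.~Tudose. On Talagrand's convexity conjecture. arXiv:2605.10908, 2026.

\bibitem{JMSW24} M.~Jirak, S.~Minsker, Y.~Shen and M.~Wahl. Concentration and moment inequalities for sums of independent heavy-tailed random matrices. arXiv:2407.12948, 2024.

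\bibitem{KR17} M.~Kabanava and H.~Rauhut. Masked Toeplitz covariance estimation. arXiv:1709.09377, 2017.

\bibitem{KP70} S.~Kwapie\'n and A.~Pe{\l}czy\'nski. The main triangle projection in matrix spaces and its applications. \emph{Studia Math.} 34 (1970), 43--68.

\bibitem{LvHY18} R.~Lata{\l}a, R.~van Handel and P.~Youssef. The dimension-free structure of nonhomogeneous random matrices. \emph{Invent. Math.} 214 (2018), 1031--1080.

\bibitem{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{LV12} E.~Levina and R.~Vershynin. Partial estimation of covariance matrices. \emph{Probab. Theory Related Fields} 153 (2012), 405--419.

\bibitem{MYDRC21} J.~Maly, T.~Yang, S.~Dirksen, H.~Rauhut and G.~Caire. New challenges in covariance estimation: multiple structures and coarse quantization. arXiv:2106.06190, 2021.

\bibitem{MW18} S.~Minsker and X.~Wei. Robust modifications of U-statistics and applications to covariance estimation problems. arXiv:1801.05565, 2018.

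\bibitem{vH25} R.~van Handel. On the subgaussian comparison theorem. arXiv:2512.18588, 2025.

\bibitem{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{XB14} L.~Xiao and F.~Bunea. On the theoretic and practical merits of the banding estimator for large covariance matrices. arXiv:1402.0844, 2014.

\end{thebibliography}

\end{document}
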